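# A short proof of the five Kanade–Russell identities modulo nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove all five modulo 9 Kanade–Russell identities by one elementary argument. A single series in three variables satisfies three short functional equations, and it is an infinite product on one plane. On three lines, the Kanade–Russell double sums satisfy the same equations. Every calculation is done by hand, and the only $q$-series identity quoted is Euler's. A short supplement deduces the five dual identities.

## 1. Introduction

Write $(t;q)_n=\prod_{j=0}^{n-1}(1-tq^j)$ and $(t_1,\dots,t_m;q)_n=\prod_i(t_i;q)_n$. Put

$$
F(x,y)=\sum_{r,s\ge0}\frac{q^{r^2+3rs+3s^2}x^ry^s}{(q;q)_r(q^3;q^3)_s},\qquad S(a,b)=F(q^a,q^b).
$$

**Theorem 1.** For $|q|<1$,

$$
\begin{aligned}
S(0,0)&=K_1:=1/(q,q^3,q^6,q^8;q^9)_\infty,\\
S(1,3)&=K_2:=1/(q^2,q^3,q^6,q^7;q^9)_\infty,\\
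S(2,3)&=K_3:=1/(q^3,q^4,q^5,q^6;q^9)_\infty,\\
S(1,2)&=K_4:=1/(q^2,q^3,q^5,q^8;q^9)_\infty,\\
S(1,4)+qS(2,4)&=K_5:=1/(q,q^4,q^6,q^7;q^9)_\infty.
\end{aligned}
$$

These were conjectured as partition identities by Kanade and Russell [KR, Ru]. The double sums are due to Kurşungöz [Ku] and, in the fifth case, to Uncu and Zudilin [UZ].

**Previous proofs.** I know of two, both from September 2026.

- Xia [X] proves all five identities. He builds product-side sequences from divided differences, with one construction for the first three identities and another for the last two. Their recurrences come from residue sums and four telescoping certificates. These certificates and a further matrix identity are verified in Maple [X, Lemmas 4.3, 5.2, 6.3], and two of the certificates fill an appendix. A separate expansion of divided differences supplies the boundary conditions.
- Mizuno [M] independently proves the first three. Using bilinear identities, a Casoratian, a $q$-Airy connection formula and theta function identities, he shows that a cubic form takes the same value on the sums and on the products. He concludes with Kurşungöz's generating functions and Tsuchioka's coefficientwise inequalities [T], which come from vertex operators.

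**What is new.** Sections 2 and 3 prove Theorem 1 without computer algebra, divided differences, residues, theta functions or representation theory. The new ingredient is Lemma 3, a system of functional equations in three independent variables that serves all five identities at once. It follows from one shift of the summation index and a few identities that are linear in each of two variables. The only $q$-series result quoted is Euler's identity [GR, (II.2)]

$$
\sum_{k\ge0}\frac{(-1)^kQ^{\binom k2}t^k}{(Q;Q)_k}=(t;Q)_\infty\qquad(|Q|<1).
$$

Section 4 is not needed for Theorem 1. It deduces the five dual identities of [X] from a single bilinear formula.

**Sources of the method.** The plan is that of the classical proof by Rogers and Ramanujan [RR]; see also [A, Chapter 7]. I found the series $\Phi$ below by summing Xia's residue integrands over their other family of poles and then freeing the parameters. The three lines in Section 3 correspond to his families of sequences. No result of [X] or [M] is used.

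Both sides of each identity are holomorphic in $|q|<1$, so we assume $0<q<1$ throughout.

## 2. A series in three variables

Fix $0<p<1$, and put $Q=p^3$ and $z=uvw/p$. In the $k$th term of any sum, write

$$
T=Q^k,\qquad U=uT,\qquad V=vT,\qquad \delta=zT^2=wUV/p.
$$

Define

$$
\Phi(u,v,w)=\sum_{k\ge0}(1-\delta)\,c_k,\qquad
c_k=\frac{(-1)^kQ^{\binom k2}w^{3k}}{(Q;Q)_k\,(zT;Q)_\infty}\cdot\frac{(wU,wV;p)_\infty}{(w,U,V;p)_\infty}.
$$

After multiplication by $(u,v,w;p)_\infty(zQ;Q)_\infty$, each term is entire. The series then converges locally uniformly on $\mathbb C^3$ because of the factor $Q^{\binom k2}$. Call a point *regular* if this multiplier is nonzero there.

Thus $\Phi$ is meromorphic, and holomorphic at regular points. It is symmetric in $u,v$, and $\Phi(0,0,0)=1$. It suffices to prove the next two lemmas for small values of the free variables, where all the sums converge absolutely.

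**Lemma 2.** $\displaystyle\Phi(u,v,p)=\frac1{(p,p^2,u,v;p^3)_\infty}$.

This is a limiting case of Rogers' ${}_6\phi_5$ sum [GR, (II.20)], but it has a quick direct proof.

*Proof.* We have

$$
\Phi(u,v,p)=\sum_k\gamma_k\frac{T(1-UV)}{(1-U)(1-V)},\qquad
\gamma_k=\frac{(-1)^kQ^{\binom k2}}{(p;p)_\infty(Q;Q)_k(uvT;Q)_\infty}.
$$

Here $(1-QT)\gamma_{k+1}=-(T-UV)\gamma_k$, and $1-T$ vanishes at $k=0$. Shifting $k$ in the terms containing $1-T$ gives

$$
\begin{aligned}
(1-v)\Phi(u,v,p)&=\sum_k\gamma_k\Big[\frac{T-UV}{1-U}-(1-T)\frac{V}{1-V}\Big]\\
&=\sum_k\gamma_k(T-UV)\Big[\frac1{1-U}+\frac{QV}{1-QV}\Big]=\Phi(u,Qv,p).
\end{aligned}
$$

By iteration and symmetry, $(u,v;Q)_\infty\Phi(u,v,p)=\Phi(0,0,p)$. By Euler's identity this equals $(Q;Q)_\infty/(p;p)_\infty=1/(p,p^2;p^3)_\infty$. ∎

For any function $f$, write $f^+(u,v,w)=f(pu,pv,pw)$. Set

$$
A=(1-v/p)\,\Phi(u,v/p,pw),\qquad B=(1-u/p)\,\Phi(u/p,v,pw),\qquad C=\Phi(u,v,w). \tag{1}
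$$

**Lemma 3.** With the abbreviations $D=C-w^2C^+$ and $G=D-wC^+$, we have

$$
G=A+\frac{w(v-puw)}{1-v}\,A^+, \tag{a}
$$

$$
G=B+\frac{w(u-pvw)}{1-u}\,B^+, \tag{b}
$$

$$
(v-u)D=(v-uw)A-(u-vw)B. \tag{c}
$$

*Proof.* Put

$$
\rho_i=\frac{1-p^iU}{1-p^iwU},\qquad \sigma_i=\frac{1-p^iV}{1-p^iwV},\qquad R=\rho_0\rho_1\sigma_0\sigma_1.
$$

These satisfy

$$
1-w\rho_i\sigma_j=\frac{(1-w)(1-p^{i+j}wUV)}{(1-p^iwU)(1-p^jwV)}, \tag{2}
$$

$$
(v-uw)\rho_i-(u-vw)\sigma_i=(v-u)(1+w\rho_i\sigma_i). \tag{3}
$$

Identity (2) follows by clearing denominators. Identity (3) restates $vU=uV$, because $p^iU=(1-\rho_i)/(1-w\rho_i)$ and $p^iV=(1-\sigma_i)/(1-w\sigma_i)$.

*Step 1: a common form for the series.* For a bounded sequence $f_k$, write $\langle f_k\rangle=\sum_kc_k(T-\delta)f_k$. The definition of $c_k$ gives

$$
(1-QT)\,c_{k+1}=-c_k(T-\delta)\,w^3R\rho_2\sigma_2.
$$

A shift of the index therefore yields

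$$
\sum_kc_k(1-T)f_k=-\langle w^3R\rho_2\sigma_2\,f_{k+1}\rangle. \tag{4}
$$

Let $A_k$, $C_k$, $A_k^+$, $C_k^+$ be the $k$th terms of the corresponding series. Directly from the definition,

$$
C_k=c_k\big[(T-\delta)+(1-T)\big],\qquad A_k=C_k\,\frac{(1-w)(T-V/p)}{(1-wU)(1-V/p)}, \tag{5}
$$

and, using (2) for the second equality,

$$
C_k^+=c_k(T-\delta)\rho_0\sigma_0\frac{(1-w)(1-p^2wUV)}{(1-pwU)(1-pwV)}
=c_k(T-\delta)\rho_0\sigma_0(1-w\rho_1\sigma_1). \tag{6}
$$

Since $(1-\delta)(T-V/p)=(T-\delta)(1-V/p)-(1-T)(1-wU)V/p$, we also have

$$
A_k=c_k\big[(T-\delta)(1-w\rho_0)+(1-T)(1-1/\sigma_{-1})\big].
$$

Replacing $k$ by $k+1$ turns $\sigma_{-1}$ into $\sigma_2$. Hence (4), (6) and the symmetry in $u,v$ give

$$
\begin{aligned}
C&=\langle1-w^3R\rho_2\sigma_2\rangle, & C-A&=\langle w\rho_0-w^3R\rho_2\rangle,\\
C^+&=\langle\rho_0\sigma_0-wR\rangle, & C-B&=\langle w\sigma_0-w^3R\sigma_2\rangle.
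\end{aligned}\tag{7}
$$

*Step 2: equation (c).* By (7), and by (3) with $i=0$ and $i=2$,

$$
\begin{aligned}
(v-uw)(C-A)-(u-vw)(C-B)
&=(v-u)\big\langle w(1+w\rho_0\sigma_0)-w^3R(1+w\rho_2\sigma_2)\big\rangle\\
&=(v-u)(wC+w^2C^+).
\end{aligned}
$$

The coefficient of $C$ on the left is $(v-u)(1+w)$, so this is (c).

*Step 3: equations (a) and (b).* By (2) and (6), the $k$th term of the expression for $C-A$ in (7) is

$$
\begin{aligned}
&c_k(T-\delta)\,w\rho_0\big[(1-w\rho_1\sigma_1)+w\rho_1\sigma_1(1-w\rho_2\sigma_0)\big]\\
&\qquad=wC_k^+\,\frac{(1-p^2wU)(1-wV)+w(1-pU)(1-pV)}{(1-p^2wU)(1-V)}\\
&\qquad=wC_k^+\Big[1+w+\frac{(1-pw)(V-pwU)}{(1-p^2wU)(1-V)}\Big].
\end{aligned}
$$

For the last equality, compare the coefficients of $1,U,V,UV$ in the numerators. Applying $+$ to the second formula in (5) gives

$$
A_k^+=C_k^+\,\frac{(1-pw)(1-v)T}{(1-p^2wU)(1-V)}.
$$

Since $V-pwU=(v-puw)T$, summing over $k$ yields

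$$
C-A=w(1+w)C^++\frac{w(v-puw)}{1-v}A^+.
$$

This is (a). Exchanging $u$ and $v$ gives (b). ∎

On a line through the origin, these equations determine their solution.

**Proposition 4.** Let $\alpha\ne\beta$ be complex numbers with $|\alpha\beta|\le1$, neither of which is an integer power of $p$. Put $u=\alpha w$ and $v=\beta w$, so that $f^+(w)=f(pw)$. Let $A,B,C$ be any meromorphic functions of $w\in\mathbb C$, holomorphic at $0$, that satisfy (a)–(c) and $C(0)=1$. Then

$$
A(1)=\frac1{(p,p^2,\alpha,p^2\beta;p^3)_\infty},\qquad
B(1)=\frac1{(p,p^2,p^2\alpha,\beta;p^3)_\infty},\qquad
C^+(1)=\frac1{(p,p^2,p\alpha,p\beta;p^3)_\infty}.
$$

*Proof.* By Lemma 3, the functions (1) form one such solution. They have the stated values by Lemma 2, since the points $(\alpha,\beta/p,p)$, $(\alpha/p,\beta,p)$ and $(p\alpha,p\beta,p)$ are regular.

Now let $(A,B,C)$ be the difference of two solutions, so that $C(0)=0$. Suppose that $A,B,C$ are all $O(w^n)$ for some $n\ge0$. Equations (a) and (b) give

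$$
A\equiv B\equiv C-wC^+\pmod{w^{n+2}}.
$$

After division by $v-u$, the coefficients of $A$ and $B$ in (c) are polynomials in $w$ with sum $1+w$. Hence

$$
C\equiv(1+w)(C-wC^+)\equiv C+w(C-C^+)\pmod{w^{n+2}}.
$$

Thus $(1-p^n)[w^n]C=0$. Together with $C(0)=0$, this gives $[w^n]C=0$, so $A,B,C$ are all $O(w^{n+1})$. By induction they vanish. ∎

## 3. Proof of Theorem 1

The function $F$ is entire. Write $F_{a,b}=F(q^ax,q^by)$. Subtracting termwise and shifting $r$ or $s$ gives the standard relations

$$
\begin{aligned}
X_{a,b}:&\quad F_{a,b}=F_{a+1,b}+q^{a+1}x\,F_{a+2,b+3},\\
Y_{a,b}:&\quad F_{a,b}=F_{a,b+3}+q^{b+3}y\,F_{a+3,b+6}.
\end{aligned}
$$

In each of three cases we write down a solution of (a)–(c) with $C(0)=1$ and apply Proposition 4. The variables $x,y$ will be powers of $w$, so that $F_{a,b}=S(a,b)$ at $w=1$.

Put $\tilde A=(1-v)A$, $\tilde B=(1-u)B$ and $\omega=e^{2\pi i/3}$. We use $1+\omega+\bar\omega=0$ and

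$$
(t,\omega t,\bar\omega t;q^3)_\infty=(t^3;q^9)_\infty. \tag{8}
$$

### 3.1. The first three identities

Take $p=q^3$, $(u,v)=(qw,q^2w)$ and $(x,y)=(w,w^2)$. Then $F_{a,b}^+=F_{a+3,b+6}$, and (a)–(c) read

$$
G=A+q^2w^2A^+,\qquad (1-qw)G=\tilde B+qw^2\tilde B^+,\qquad \tilde B=(q-w)A+(1-q)D.
$$

We claim that a solution is

$$
A=F_{0,0},\qquad \tilde B=(1-w)F_{0,0}+(1-q)wF_{1,3},\qquad C=F_{-1,-3}.
$$

Here $C^+=F_{2,3}$. By $Y_{-1,-3}$ and $X_{-1,0}$ we have $D=F_{-1,0}=F_{0,0}+wF_{1,3}$, which gives (c). By $X_{1,3}$ we then have $G=F_{0,0}+q^2w^2F_{3,6}$, which is (a). Finally,

$$
\begin{aligned}
\frac{(1-qw)G-\tilde B-qw^2\tilde B^+}{(1-q)w}
&=(F_{0,0}-q^3w^2F_{3,6})-F_{1,3}-qw(F_{3,6}+q^3wF_{4,9})\\
&=F_{0,3}-F_{1,3}-qwF_{2,6}=0
\end{aligned}
$$

by $Y_{0,0}$, $X_{2,6}$ and $X_{0,3}$. This is (b). Proposition 4 gives

$$
S(0,0)=A(1)=K_1,\qquad S(1,3)=B(1)=K_2,\qquad S(2,3)=C^+(1)=K_3.
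$$

### 3.2. The fourth identity

Take $p=q$, $(u,v)=(\bar\omega w,\omega w)$ and $(x,y)=(w^2,w^3)$. Then $F_{a,b}^+=F_{a+2,b+3}$, and (a) and (c) read

$$
(1-\omega w)G=\tilde A+\omega w^2\tilde A^+,\qquad (\omega-\bar\omega)D=\omega\tilde A-\bar\omega\tilde B.
$$

We claim that a solution is

$$
\tilde A=F_{0,-1}+\bar\omega wF_{0,2},\qquad \tilde B=F_{0,-1}+\omega wF_{0,2},\qquad C=F_{-1,-1}.
$$

Here $C^+=F_{1,2}$. By $X_{-1,-1}$ we have $D=F_{0,-1}$, which gives (c). Since $G=F_{0,-1}-wF_{1,2}$, the difference of the two sides of (a) is

$$
w\big[F_{0,2}-F_{1,2}-qw^2F_{2,5}\big]-\omega w\big[(F_{0,-1}-F_{0,2})-w(F_{1,2}-F_{2,2})\big].
$$

The first bracket vanishes by $X_{0,2}$. In the second, both terms equal $q^2w^3F_{3,5}$, by $Y_{0,-1}$ and $X_{1,2}$. This proves (a), and exchanging $\omega$ and $\bar\omega$ gives (b). By Proposition 4 and (8),

$$
S(1,2)=C^+(1)=\frac1{(q,q^2,\bar\omega q,\omega q;q^3)_\infty}=\frac1{(q^2;q^3)_\infty(q^3;q^9)_\infty}=K_4.
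$$

### 3.3. The fifth identity

Keep $p=q$ and $(x,y)=(w^2,w^3)$, and take $(u,v)=(\bar\omega qw,\omega qw)$. Now (a) and (c) read

$$
G=A+\omega qw^2A^+,\qquad (\omega-\bar\omega)D=(\omega-\bar\omega w)A-(\bar\omega-\omega w)B.
$$

We claim that a solution is

$$
A=F_{0,1}+\bar\omega qw^2F_{2,4},\qquad B=F_{0,1}+\omega qw^2F_{2,4},\qquad C=F_{-1,1}+wF_{0,1}.
$$

Here $C^+=F_{1,4}+qwF_{2,4}$. By $X_{-1,1}$ we have $D=(1+w)F_{0,1}-qw^3F_{2,4}$, which gives (c). By $X_{0,1}$ and $Y_{1,1}$,

$$
\begin{aligned}
G&=F_{0,1}-qw^2F_{2,4}+w(F_{1,1}-F_{1,4})\\
&=F_{0,1}-qw^2F_{2,4}+q^4w^4F_{4,7}=A+\omega qw^2A^+.
\end{aligned}
$$

This is (a), and exchanging $\omega$ and $\bar\omega$ gives (b). By Proposition 4 and (8),

$$
S(1,4)+qS(2,4)=C^+(1)=\frac1{(q,q^2,\bar\omega q^2,\omega q^2;q^3)_\infty}=\frac1{(q;q^3)_\infty(q^6;q^9)_\infty}=K_5.
$$

This completes the proof of Theorem 1. ∎

## 4. Supplement: the dual identities

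We have not yet used the values $A(1)$ in §3.2 and §3.3. They give

$$
S(0,-1)+\bar\omega S(0,2)=\frac{-\omega}{(q,q^2,\omega q^2,\bar\omega q^3;q^3)_\infty}, \tag{9}
$$

$$
S(0,1)+\bar\omega qS(2,4)=\frac1{(q,q^2,\bar\omega q,\omega q^3;q^3)_\infty}. \tag{10}
$$

Companions of this kind were conjectured by Hickerson; see [Ko].

Let $N(x,y)$ be the series $F(x,y)$ with $3rs$ replaced by $-3rs$, and put $\mathfrak N(a,b)=N(q^a,q^b)$. The next formula is due to Xia when $(x,y)=(1,q^{3n})$ [X, Theorem 7.1], and to Mizuno when $y=1$ [M, Proposition 2.1]. With both variables free it is easier to prove.

**Lemma 5.** $N(x,y)=F(xy,y)\,F(x,x^3y)+qx^2y\,F(qxy,q^3y)\,F(q^2x,q^3x^3y)$.

*Proof.* Shifting $r$ gives

$$
N(x,y)=N(qx,y)+qxN(q^2x,q^{-3}y).
$$

Comparison of powers of $x$ shows that this equation determines $N$ from $N(0,y)=F(0,y)$. The right side $M(x,y)$ of the lemma has the same value at $x=0$, so it suffices to show that $M$ satisfies the equation.

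Put $f_{a,b}=F(q^axy,q^by)$ and $g_{a,b}=F(q^ax,q^bx^3y)$. Then $M(qx,y)+qxM(q^2x,q^{-3}y)$ equals

$$
f_{1,0}g_{1,3}+q^3x^2yf_{2,3}g_{3,6}+qxf_{-1,-3}g_{2,3}+q^3x^3yf_{0,0}g_{4,6}.
$$

By $Y_{-1,-3}$ and $X_{-1,0}$, we may substitute $f_{-1,-3}=f_{0,0}+xyf_{1,3}+yf_{2,3}$. Collect the terms containing $f_{2,3}$, using $X_{1,3}$ for $g$. The expression becomes

$$
(f_{1,0}+qxyf_{2,3})\,g_{1,3}+f_{0,0}(q^3x^3yg_{4,6}+qxg_{2,3})+qx^2yf_{1,3}g_{2,3}.
$$

The first parenthesis is $f_{0,0}$ by $X_{0,0}$. Also $g_{1,3}+q^3x^3yg_{4,6}+qxg_{2,3}=g_{0,0}$ by $Y_{1,0}$ and $X_{0,0}$. So the expression equals $M(x,y)$. ∎

**Corollary 6** ([X, Theorems 1.2 and 1.3]).

$$
\mathfrak N(0,0)=K_1^2+qK_2K_3,\qquad \mathfrak N(-1,3)=K_2^2+K_1K_3,\qquad \mathfrak N(1,0)=K_1K_2-qK_3^2,
$$

$$
\mathfrak N(0,1)=\frac{(q^6;q^9)_\infty}{(q;q^3)_\infty(q^2;q^3)_\infty^2},\qquad
\mathfrak N(0,2)+q^2\mathfrak N(-2,5)=\frac{(q^3;q^9)_\infty}{(q;q^3)_\infty^2(q^2;q^3)_\infty}.
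$$

The first three were conjectured in an equivalent form by Wang and Wang, and are also proved in [M]. The fourth was conjectured by Li and Wang. See [X] for this history.

*Proof.* Lemma 5 says that

$$
\mathfrak N(a,b)=S(a+b,b)\,S(a,3a+b)+q^{2a+b+1}S(a+b+1,b+3)\,S(a+2,3a+b+3).
$$

The first three formulas follow from Theorem 1, because $X_{-1,0}$, $X_{0,0}$ and $X_{1,3}$ give

$$
S(-1,0)=K_1+K_2,\qquad S(1,0)=K_1-qK_3,\qquad q^2S(3,6)=K_2-K_3.
$$

For the fourth, $X_{0,1}$ gives

$$
\mathfrak N(0,1)=\big(S(0,1)-qS(2,4)\big)S(0,1)+q^2S(2,4)^2=|S(0,1)+\bar\omega qS(2,4)|^2.
$$

Now apply (10) and (8).

For the fifth, put $d=S(0,-1)$ and $e=S(0,2)$, and recall that $S(1,2)=K_4$. The relations $Y_{0,-1}$, $X_{1,2}$, $X_{0,2}$ and $X_{2,5}$ give, in turn,

$$
q^2S(3,5)=d-e,\quad S(2,2)=K_4-d+e,\quad qS(2,5)=e-K_4,\quad q^4S(4,8)=e-K_4-\frac{d-e}q.
$$

Also $S(-2,-1)=d+K_4+e/q$ by $X_{-2,-1}$ and $X_{-1,-1}$. Therefore

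$$
\begin{aligned}
\mathfrak N(0,2)+q^2\mathfrak N(-2,5)
&=e\big[S(2,2)+q^4S(4,8)\big]+q^2S(3,5)\big[qS(2,5)+S(-2,-1)\big]\\
&=d^2-de+e^2=|d+\bar\omega e|^2.
\end{aligned}
$$

Now apply (9) and (8). ∎

## References

[A] G. E. Andrews, *The Theory of Partitions*, Addison-Wesley, 1976.

[GR] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.

[KR] S. Kanade and M. C. Russell, IdentityFinder and some new identities of Rogers–Ramanujan type, *Exp. Math.* 24 (2015), 419–423.

[Ko] S. Konenkov, Further $q$-reflections on the modulo 9 Kanade–Russell (conjectural) identities, arXiv:2207.04852.

[Ku] K. Kurşungöz, Andrews–Gordon type series for Kanade–Russell conjectures, *Ann. Comb.* 23 (2019), 835–888.

[M] Y. Mizuno, The three Kanade–Russell identities modulo nine, arXiv:2609.09653.

[RR] L. J. Rogers and S. Ramanujan, Proof of certain identities in combinatory analysis, *Proc. Cambridge Philos. Soc.* 19 (1919), 211–216.

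[Ru] M. C. Russell, *Using experimental mathematics to conjecture and prove theorems in the theory of partitions and commutative and non-commutative recurrences*, Ph.D. thesis, Rutgers University, 2016.

[T] S. Tsuchioka, A vertex operator reformulation of the Kanade–Russell conjecture modulo 9, arXiv preprint, 2022.

[UZ] A. Uncu and W. Zudilin, Reflecting (on) the modulo 9 Kanade–Russell (conjectural) identities, *Sém. Lothar. Combin.* 85 (2021), Article B85e.

[X] E. X. W. Xia, The modulo 9 Kanade–Russell identities and their Nahm-sum duals, arXiv:2609.08816.
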